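\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\GTP}{\Gamma_{\mathrm{TP}}}

\title[A comparison proof for the two-phase $p$-Bernoulli problem]
{A comparison proof of regularity in the two-phase Bernoulli problem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bayrami and Fotouhi on minimizers of the
two-phase Bernoulli functional for the $p$-Laplacian: flat free boundaries are
$C^{1,\eta}$, also at branch points, and minimizers are locally Lipschitz.
We solve the linearized problem with boundary values taken from the minimizer and
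use the solution as a barrier. This one comparison replaces the partial Harnack
inequalities, the passage to a limit problem, the distinction between branching and
non-branching regimes, and the one-phase regularity theory. It gives every $\eta<\frac12$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the two-phase functional
\[
J(w,D)=\int_D|\nabla w|^p+(p-1)\lambda_+^p\chi_{\{w>0\}}+(p-1)\lambda_-^p\chi_{\{w<0\}}\,dx
\]
on an open set $D\subset\mathbb R^n$, with $n\ge2$, $1<p<\infty$ and $\lambda_\pm>0$.
Write $u^\pm=\max(\pm u,0)$ and $\Omega_u^\pm=\{\pm u>0\}$, and take boundaries and
closures of these sets relative to $D$. Formally, a minimizer solves
\begin{equation}\label{system}
\begin{cases}
\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0&\text{in }\Omega_u^+\cup\Omega_u^-,\\
|\nabla u^+|^p-\lambda_+^p=|\nabla u^-|^p-\lambda_-^p\ge0&\text{on }\partial\Omega_u^+\cap\partial\Omega_u^-,\\
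|\nabla u^\pm|=\lambda_\pm&\text{on }\partial\Omega_u^\pm\setminus\partial\Omega_u^\mp.
\end{cases}
\end{equation}

For $p=2$ the one-phase and two-phase theories begin with \cite{AC} and \cite{ACF}.
The one-phase theory for general $p$ is due to Danielli and Petrosyan \cite{DP}.
In \eqref{system} the two free boundaries may touch and then separate. Regularity at
such branch points was proved for $p=2$ by De Philippis, Spolaor and Velichkov \cite{DSV},
and for all $p$, under a flatness assumption, by Bayrami and Fotouhi \cite{BF}.

We use the following terms.
\begin{itemize}
\item A \emph{minimizer} in $D$ is a function $u\in W^{1,p}_{\rm loc}(D)$ such that
$J(u,O)\le J(w,O)$ for every open $O\Subset D$ and every $w\in u+W_0^{1,p}(O)$.
\item The set of \emph{two-phase points} is $\GTP=\partial\Omega_u^+\cap\partial\Omega_u^-$.
\item A pair $(\alpha,\beta)$ of positive numbers is \emph{admissible} if
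$\alpha^p-\lambda_+^p=\beta^p-\lambda_-^p\ge0$.
\item We put $G_{a,b}(t)=at^+-bt^-$. The \emph{two-plane solutions} are
$H_{\alpha,e}(x)=G_{\alpha,\beta}(x\cdot e)$, with $(\alpha,\beta)$ admissible and $|e|=1$.
\item A constant is \emph{universal} if it depends only on $n$ and $p$. Unless a
dependence is indicated, $c$ and $C$ are positive universal constants.
\end{itemize}

Our aim is a simpler proof of the two main theorems of \cite{BF}.

\begin{theorem}[Flat free boundaries are $C^{1,\eta}$]\label{T1}
Given $\Lambda_0,\Lambda_1>0$, there is $\bar\eps=\bar\eps(n,p,\Lambda_0)>0$ with the following
property. Suppose that $u$ is a minimizer in $B_1$, that $0\in\GTP$, and that
\begin{equation}\label{hyp}
\|u-H_{\alpha,e}\|_{L^\infty(B_1)}\le\bar\eps,\qquad
\max(\Lambda_0,\lambda_+)\le\alpha\le\Lambda_1 .
\end{equation}
Then there is $r_0>0$ such that $\partial\Omega_u^+\cap B_{r_0}$ and
$\partial\Omega_u^-\cap B_{r_0}$ are $C^{1,\eta}$ graphs for every $\eta\in(0,\frac12)$.
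The radius $r_0$ depends only on $n$, $p$ and $\lambda_-/\Lambda_1$. If the second slope
$\beta$ of $H_{\alpha,e}$ is also at least $\Lambda_0$, one can take $r_0=\frac12$.
\end{theorem}

In \cite{BF} the range of exponents is $\eta<\frac13$. As in the statement there,
$\bar\eps$ is independent of $\lambda_\pm$. Thus $\beta$ may be much smaller than $\bar\eps$,
in which case \eqref{hyp} does not control the shape of the negative phase.
This case needs an extra step, Lemma~\ref{small}.

\begin{theorem}[Lipschitz continuity]\label{T2}
Minimizers are locally Lipschitz. If $u$ is a minimizer in $B_1$, then
\[
\|\nabla u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\lambda_++\lambda_-\big).
\]
\end{theorem}

The proofs in \cite{DSV,BF}, and the recent quasilinear version \cite{CHW}, follow the
scheme of De Silva \cite{D}. Partial Harnack inequalities make a sequence of normalized
errors compact. The limit solves a transmission problem or a two-membrane problem,
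according to the size of $\alpha-\lambda_+$. This gives decay at two-phase points,
after which \cite{DSV,BF} conclude by a one-phase regularity theorem.
For $p=2$, Andersson, Shahgholian and Weiss \cite{ASW} give a considerably longer
variational proof, which reaches every $\eta<\frac12$. Bayrami \cite{B} has removed
the flatness assumption, using the two theorems of \cite{BF} as inputs.
For Lipschitz bounds in related problems with a right hand side, see \cite{FL}.

We solve the linear problem first and then compare. Harnack inequalities serve to
control the normalized error near the plane $\{x\cdot e=0\}$. A comparison argument
needs such control only on the boundary of its domain. There the bad set is a thin band
around an equator, which has small harmonic measure and can be ignored. The result is
Lemma~\ref{comp}, the main step of the paper. It is uniform in all parameters and applies
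at one-phase points too. Apart from standard elliptic theory, we quote only the
$C^{1,1/2}$ estimate for the Signorini problem for the Laplacian \cite{AtC},
which \cite{DSV,BF} also use.

Several ingredients are borrowed. The two-membrane problem and its splitting are from
\cite{DSV} and the 2017 version of \cite{ASW}. Our barriers are written in hodograph
variables \cite{KN}, much like the domain variations of \cite{DR}, and the equator is
handled by the classical Phragm\'en--Lindel\"of device. Salib \cite{S} linearizes the
minimal surface equation without compactness, but keeps the Harnack inequality.
Calibrations are used to derive viscosity conditions in \cite{DS2,CEF}, for example.
Treating a small phase as a perturbation until it becomes flat is an idea of \cite{DFS}.
The reduction of its slope adapts the usual proof of linear behavior at regular
boundary points \cite[Lemma 11.17]{CS}, \cite[Lemma 3.1]{B}. Finally,
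Section~\ref{lip} follows the dichotomy of De Silva and Savin \cite{DS1}, as \cite{BF} does.

\section{Basic facts about minimizers}

Minimizers are preserved by rotations and by $u\mapsto u(z+r\,\cdot)/r$.
Dividing $u$ by $M>0$ divides $\lambda_\pm$ by $M$, and changing the sign of $u$
exchanges $\lambda_+$ and $\lambda_-$.

We use the comparison principle for $\Delta_p$, and the bound
$\sup_{B_{1/2}}w\le C\|w\|_{L^p(B_{3/4})}$ for $p$-subharmonic $w\ge0$ \cite{HKM}.
By comparison, a $C^2$ function $\psi$ with $\nabla\psi\ne0$ and $\Delta_p\psi>0$ cannot
touch a $p$-harmonic function from below. A $p$-harmonic function $w$ satisfies
\begin{equation}\label{C1}
\|w\|_{C^{1,\mu}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}
\end{equation}
with a universal $\mu>0$ \cite{DiB}, and is smooth where $\nabla w\neq0$.

\begin{proposition}[Continuity]\label{basic}
A minimizer $u$ in $B_1$ is continuous and is $p$-harmonic in $\{u\ne0\}$, and $u^\pm$ are
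$p$-subharmonic. With $\lambda=\max(\lambda_+,\lambda_-)$ and a universal $\mu>0$,
\begin{equation}\label{holder}
\|u\|_{C^{0,\mu}(B_{1/2})}+\|\nabla u\|_{L^p(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\lambda\big).
\end{equation}
If $u\le0$ in $B_1$, this holds with $\lambda=\lambda_-$.
\end{proposition}

\begin{proof}
For every competitor $w$,
\[
\int_{\{w\ne u\}}|\nabla u|^p\le\int_{\{w\ne u\}}\big(|\nabla w|^p+(p-1)\lambda^p\big).
\]
If $u\le0$, testing with $\min(w,0)$ gives this with $\lambda=\lambda_-$.
So $u$ is a quasi-minimizer of $\int(|\nabla w|^p+\lambda^p)$. Local boundedness and
\eqref{holder} are then the Caccioppoli and De Giorgi estimates \cite[Chapters 6--7]{G}.
Small variations supported in $\{u\neq0\}$ give $\Delta_pu=0$ there. Lastly, a continuous
nonnegative function that is $p$-harmonic where it is positive is $p$-subharmonic.
\end{proof}

The next fact is well known. We include a proof in Appendix~\ref{app:nd}.

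\begin{proposition}[Non-degeneracy]\label{nd}
If $u$ is a minimizer in $D$, $u(y)>0$ and $B_r(y)\Subset D$, then
$\sup_{B_r(y)}u^+\ge c\lambda_+r$.
\end{proposition}

Write $x=(x',x_n)$. The linearization of $\Delta_p$ at the function $x_n$ is
$\cL=\Delta+(p-2)\partial_{nn}$. Fix $K=(n+p)/\min(1,p-1)$. Direct computation gives
$\cL(Kx_n^2-|x|^2)>0$. It also gives, for affine $L$, $\kappa>0$ and $x\ne y$,
\begin{equation}\label{radial}
\Delta_p\big(L-\kappa|x-y|^{-K}\big)<0\quad\text{wherever the gradient is nonzero.}
\end{equation}

\section{The viscosity conditions on the free boundary}

We state \eqref{system} in terms of first order expansions, because our barriers will
not be $C^2$ up to the free boundary.

\begin{definition}\label{visc}
A continuous function $u$ is a \emph{viscosity supersolution} if it is $p$-harmonic in
$\{u\ne0\}$ and has the following property. Whenever $u(z)=0$ and
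\begin{equation}\label{touch}
u(z+x)\ge G_{a,b}\big(x\cdot e+o(|x|)\big)\qquad\text{as }x\to0,
\end{equation}
with $a\ge0$, $b>0$ and $|e|=1$, we have
\begin{enumerate}
\item[(A)] $a^p-\lambda_+^p\le(b^p-\lambda_-^p)^+$;
\item[(B)] $b\ge\lambda_-$ if $z\in\partial\Omega_u^-$.
\end{enumerate}
It is a \emph{viscosity solution} if, in addition, $-u$ is a viscosity supersolution with
$\lambda_+$ and $\lambda_-$ exchanged.
\end{definition}

This notion is local. The function $-\lambda_-(x\cdot e+s)^-$ is a viscosity solution.
Indeed, for this function \eqref{touch} forces $a=0$, and $b\ge\lambda_-$ on the free
boundary. For its negative, \eqref{touch} forces $a\le\lambda_-$.

\begin{lemma}\label{calib}
Let $a\ge0$ and $b>0$ satisfy one of the conditions
\[
\text{\rm(i)}\ \ a^p-\lambda_+^p>(b^p-\lambda_-^p)^+,\qquad\qquad
\text{\rm(ii)}\ \ a=0\ \text{ and }\ b<\lambda_- .
\]
There is $\sigma>0$ such that every minimizer $u$ in $B_2$ with $u\ge G_{a,b}(x_n-\sigma)$
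in $B_1$ satisfies $u(0)>0$ in case {\rm(i)}, and $u\ge0$ near $0$ in case {\rm(ii)}.
In case {\rm(ii)}, $\sigma$ depends only on $n$, $p$ and $b/\lambda_-$.
In particular, minimizers are viscosity solutions.
\end{lemma}

\begin{proof}
For small $\kappa,\sigma$ with $4K\sigma\le\kappa\le1/(4K)$, put
$\bar a=(1-\kappa)a$, $\bar b=(1+\kappa)b$ and
\[
\psi=x_n+4\sigma\big(Kx_n^2-|x|^2+\tfrac12\big),\qquad
\phi=G_{\bar a,\bar b}(\psi)=G_{a,b}(\psi-\kappa|\psi|).
\]
On $\partial B_1$ we have
\[
\psi-\kappa|\psi|\le x_n+(4K\sigma-\kappa)|x_n|-2\sigma+4K\kappa\sigma\le x_n-\sigma,
\]
so $\phi\le u$ there. Let $q_+=\bar a^p|\nabla\psi|^p-\lambda_+^p$ and
$q_-=\bar b^p|\nabla\psi|^p-\lambda_-^p$. Take $\kappa,\sigma$ so small that in
$\overline{B_1}$ we have $\nabla\psi\ne0$ and $\Delta_p\psi>0$, and also
$q_+\ge\max(0,q_-)$ in case (i) and $q_-\le0$ in case (ii).

Let $T=G_{\bar a^{p-1},\bar b^{p-1}}$. For a function $w$, let $Q(w)$ equal $q_+$, $0$, $q_-$
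where $w>0$, $w=0$, $w<0$, respectively. By Young's inequality, the integrand of $J(w,\cdot)$
is almost everywhere at least
\[
p|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla T(w)-(p-1)Q(w),
\]
with equality for $w=\phi$. Let $W=\{u<\phi\}\cap B_1$. Comparing $u$ with $\max(u,\phi)$
and integrating by parts, we get
\[
0\ge J(u,W)-J(\phi,W)\ge p\int_W\big(T(\phi)-T(u)\big)\Delta_p\psi+(p-1)\int_W\big(Q(\phi)-Q(u)\big).
\]
In both cases $T(\phi)>T(u)$ and $Q(\phi)\ge Q(u)$ almost everywhere in $W$. Here we use
that $\phi\ne0$ almost everywhere in case (i), and that $u<\phi\le0$ in $W$ in case (ii).
So the open set $W$ is empty, and the first assertion follows from $\psi(0)>0$.

If \eqref{touch} holds, then $u(z+rx)/r\ge G_{a,b}(x\cdot e-\sigma)$ in $B_1$ for small $r$.
Hence case (i) gives (A). Since $G_{a,b}\ge G_{0,b}$, case (ii) gives (B).
\end{proof}

\section{Flatness decay at free boundary points}

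We measure each phase against its own slope. For an admissible pair $(\alpha,\beta)$ let
\[
U=G_{\alpha,\beta}^{-1}(u)=\frac{u^+}{\alpha}-\frac{u^-}{\beta}.
\]
We call $u$ \emph{$\eps$-flat} in $B_r$, with respect to $(\alpha,\beta,e)$, if
\[
|U-x\cdot e|\le\eps r\quad\text{in }B_r.
\]
This is related to \eqref{hyp} by
\begin{equation}\label{relative}
|U-x\cdot e|\le|u-H_{\alpha,e}|/\min(\alpha,\beta).
\end{equation}
To handle small $\beta$ we need a variant with no lower bound on $u^-$.
We call $u$ \emph{$\eps$-semiflat} in $B_r$ if
\[
\beta\le\eps\alpha\qquad\text{and}\qquad
x\cdot e-\eps r\le U\le(x\cdot e+\eps r)^+\quad\text{in }B_r .
\]

\begin{theorem}[Improvement of flatness]\label{decay}
For each $\gamma\in(0,\frac12)$ there are $\eps_*,\rho>0$, depending only on $n,p,\gamma$, with
$\rho^\gamma\le\frac14$ and the following property. Let $u$ be a viscosity solution in $B_1$ with
$0\in\partial\Omega_u^+$. Suppose that $u$ is $\eps$-flat or $\eps$-semiflat in $B_1$ with respect to
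$(\alpha,\beta,e)$, where $0<\eps\le\eps_*$. Then there are an admissible pair
$(\tilde\alpha,\tilde\beta)$ and a unit vector $\tilde e$ with
\begin{equation}\label{change}
|\tilde\alpha/\alpha-1|+|\tilde\beta/\beta-1|+|\tilde e-e|\le C\eps
\end{equation}
such that:
\begin{enumerate}
\item[\rm(i)] the function $\tilde U=u^+/\tilde\alpha-u^-/\tilde\beta$ satisfies
\[
x\cdot\tilde e-\eps\rho^{1+\gamma}\le\tilde U\le(x\cdot\tilde e+\eps\rho^{1+\gamma})^+\quad\text{in }B_\rho;
\]
\item[\rm(ii)] in the flat case, some viscosity solution $\hat u$ in $B_\rho$ with $\hat u^+=u^+$
is $\rho^\gamma\eps$-flat in $B_\rho$ with respect to $(\tilde\alpha,\tilde\beta,\tilde e)$.
\end{enumerate}
\end{theorem}

The freedom to change the negative phase in (ii) lets us iterate at one-phase and
two-phase points alike. In the rest of this section $u$ is as in the theorem,
$e=e_n$, and $\eps$ is small. We set
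\[
v=\frac{U-x_n}{\eps},\qquad Y(x)=(x',U(x))=x+\eps v(x)e_n .
\]
Then $v\ge-1$ in $B_1$. The bound $v\le1$ holds in $B_1$ in the flat case. In the semiflat
case it holds in $\{x_n\ge-\eps\}$, which contains $\overline{\Omega_u^+}$.

\subsection{The linearized problem}

We first choose the boundary data. Let $x\in B_{3/4}$ with $|x_n|\ge\sqrt\eps$, and with
$x_n>0$ in the semiflat case. In $B_{|x_n|/4}(x)$ the function $U$ is $p$-harmonic.
After rescaling this ball to $B_1$, it is within $4\sqrt\eps$ of an affine function with
gradient $e_n$. By \eqref{C1} and interpolation, $|\nabla U-e_n|\le\frac12$ in $B_{|x_n|/8}(x)$.
There $v$ is smooth and solves the uniformly elliptic equation
\[
\Delta v+(p-2)|\nabla U|^{-2}\,\nabla U\cdot D^2v\,\nabla U=0,
\]
whose rescaled coefficients are bounded in $C^{0,\mu}$. By the Schauder estimates,
\begin{equation}\label{gradv}
|\nabla v(x)|\le C/|x_n|.
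\end{equation}
Multiplying by a cutoff in $x_n$, we obtain a smooth function $g$ in $B_{3/4}$ with $|g|\le1$ and
\[
g=v\ \text{ if }x_n\ge2\sqrt\eps,\qquad
g=\begin{cases}v&\text{(flat case)}\\-1&\text{(semiflat case)}\end{cases}\ \text{ if }x_n\le-2\sqrt\eps .
\]

We work in the ellipsoid
\[
E=\Big\{|y'|^2+\frac{y_n^2}{p-1}<\frac1{4p}\Big\}\subset B_{1/2}.
\]
A dilation of $y_n$ turns $E$ into a ball and $\cL$ into $\Delta$. Put $E^\pm=E\cap\{\pm y_n>0\}$
and $E'=E\cap\{y_n=0\}$, and call $\partial E\cap\{y_n=0\}$ the equator.

\begin{lemma}[The two-membrane problem]\label{linear}
There are $h_\pm\in C(\overline{E^\pm})\cap C^1(E^\pm\cup E')$ with $|h_\pm|\le3$, $\cL h_\pm=0$ in $E^\pm$
and $h_\pm=g$ on $\partial E\cap\overline{E^\pm}$, such that on $E'$
\begin{equation}\label{membrane}
\begin{gathered}
\Pi:=\alpha^p(1+p\eps\,\partial_nh_+)-\lambda_+^p=\beta^p(1+p\eps\,\partial_nh_-)-\lambda_-^p\ge0,\\
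S:=h_--h_+\ge0,\qquad \Pi S=0.
\end{gathered}
\end{equation}
For each $t\in(0,1)$ there is $C_t$, depending only on $n,p,t$, such that
\begin{equation}\label{hest}
\|h_\pm\|_{C^{1,1/2}(\overline{tE^\pm})}\le C_t,\qquad
|D^2h_\pm|\le C_t|y_n|^{-1/2}\quad\text{in }tE^\pm .
\end{equation}
\end{lemma}

This is the Signorini problem after a linear change of unknowns; see Appendix~\ref{app:lin}.

\subsection{Comparison with the linearized solution}

\begin{lemma}\label{comp}
Let $\tau\in(0,1)$, and let $\eps$ be small in terms of $n,p,\tau$. At points $x\in B_{3/4}$ with
$Y(x)\in\frac12E$ we have
\begin{align}
v&\ge h_+(Y)-C\tau\ \text{ on }\{u\ge0\},& v&\ge h_-(Y)-C\tau\ \text{ on }\overline{\Omega_u^-},\label{lower}\\
v&\le h_+(Y)+C\tau\ \text{ on }\overline{\Omega_u^+},& v&\le h_-(Y)+C\tau\ \text{ on }\{u\le0\},\label{upper}
\end{align}
where the last inequality is claimed only in the flat case.
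\end{lemma}

\begin{proof}
The function $|y_n|^{-1/2}$ is integrable on $\partial E$. Let $\omega$ be its Poisson integral
for $\cL$. Then $\omega$ is even in $y_n$, $\omega\ge\sqrt2$, and $\omega\to+\infty$ at the equator. Put
\[
\zeta=\omega-|y_n|-|y_n|^{3/2}\ge\tfrac12,\qquad P_\pm=h_\pm-\tau\zeta .
\]
We have
\begin{equation}\label{strict}
\cL P_\pm=\tfrac34(p-1)\tau|y_n|^{-1/2}\ \text{ in }E^\pm,\qquad
\partial_nP_\pm=\partial_nh_\pm\pm\tau\ \text{ on }E'.
\end{equation}

Choose $d\in(0,\frac12)$ so that $\tau\zeta\ge4$ at the points of $E\setminus(1-d)E$ with $|y_n|\le d$.
For small $\eps$, \eqref{gradv} gives $|\nabla g|\le C/d$ where $|x_n|\ge d/2$.
Since $|h_\pm|\le3$, the boundary continuity estimate for harmonic functions provides
$t\in(1-d,1)$ such that
\begin{equation}\label{bdry}
|h_\pm-g|\le\tau/4\quad\text{on }\partial(tE)\cap\{\pm y_n\ge d\}.
\end{equation}
The numbers $d$ and $t$ depend only on $n,p,\tau$, and so do the constants in $O(\cdot)$ below.

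Let $A_+=\{u\ge0\}$ and $A_-=\overline{\Omega_u^-}$. Consider the continuous functions
\[
F_\pm=v-P_\pm(Y)\quad\text{on the compact sets}\quad
\{x\in A_\pm\cap\overline{B_{3/4}}:\ Y(x)\in t\overline E\}.
\]
As $\zeta\le C$ in $\frac12E$, \eqref{lower} follows if both are nonnegative. Suppose instead that
the smaller of their minima is $m<0$. Let it be attained at $x_0$, and put $y_0=Y(x_0)$.
Then $-1\le v(x_0)\le3$. Hence $|x_0-y_0|\le3\eps$, and $x_0\in B_{3/4}$.
In Steps 1 and 2, the letters $F,P,h$ carry the sign for which $m$ is attained.

\smallskip\noindent\textbf{Step 1:} \emph{$y_0\notin\partial(tE)$.}
Suppose $y_0\in\partial(tE)$. If $|y_0\cdot e_n|\le d$, then $P(y_0)\le-1\le v(x_0)$.
Otherwise \eqref{bdry} gives
\[
v(x_0)\ge g(x_0)\ge g(y_0)-C\eps/d\ge h(y_0)-\tau/2\ge P(y_0).
\]
Both conclusions contradict $m<0$.

\smallskip\noindent\textbf{Step 2:} \emph{$u(x_0)=0$.}
Otherwise $P$ is smooth near $y_0$. Define $\psi$ near $x_0$ implicitly by
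\[
\psi-\eps P(x',\psi)=x_n+\eps m,\qquad\psi(x_0)=U(x_0).
\]
The left side is increasing in $\psi$, so $F\ge m$ says that $\psi$ touches $U$ from below at $x_0$.
With $Z(x)=(x',\psi(x))$, differentiation gives
\[
(1-\eps\partial_nP)\nabla\psi=(\eps\nabla'P,1),\qquad
(1-\eps\partial_nP)D^2\psi=\eps\,(DZ)^TD^2P\,DZ .
\]
Thus $\nabla\psi=e_n+O(\eps)$ and $DZ=I+O(\eps)$. By \eqref{hest} and \eqref{strict},
\[
\Delta_p\psi(x_0)=\eps\,\cL P(y_0)+O\big(\eps^2|D^2P(y_0)|\big)
=\eps\,|y_0\cdot e_n|^{-1/2}\big(\tfrac34(p-1)\tau+O(\eps)\big)>0 .
\]
This is impossible, since $U$ is $p$-harmonic near $x_0$.

\smallskip\noindent\textbf{Step 3:} \emph{the free boundary conditions fail at $x_0$.}
Now $y_0\in E'$. With all derivatives taken at $y_0$, set
\[
\xi_\pm=(\eps\nabla'P_\pm,1),\qquad e_\pm=\frac{\xi_\pm}{|\xi_\pm|},\qquad
a_+=\frac{\alpha|\xi_+|}{1-\eps\partial_nP_+},\qquad a_-=\frac{\beta|\xi_-|}{1-\eps\partial_nP_-}.
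\]
By \eqref{membrane} and \eqref{strict},
\begin{equation}\label{slopes}
\begin{aligned}
a_+^p-\lambda_+^p&=\Pi(y_0)+\alpha^p\big(p\tau\eps+O(\eps^2)\big)>\Pi(y_0),\\
a_-^p-\lambda_-^p&=\Pi(y_0)-\beta^p\big(p\tau\eps+O(\eps^2)\big)<\Pi(y_0).
\end{aligned}
\end{equation}
Since $\Pi\ge0$, the pair $(a_+,a_-)$ violates the inequality in (A).

Take a sign for which $x_0\in A_\pm$ and $F_\pm(x_0)=m$. Expanding $P_\pm$ at $y_0$ in the inequality
$F_\pm\ge m$, we find for $x_0+x\in A_\pm$ that
\[
\big(1-\eps\partial_nP_\pm+o(1)\big)U(x_0+x)\ge x\cdot\xi_\pm+o(|x|).
\]
That is,
\begin{equation}\label{expand}
u(x_0+x)\ge a_\pm\big(x\cdot e_\pm+o(|x|)\big)\qquad\text{for }x_0+x\in A_\pm .
\end{equation}
Note that $x_0\in A_+$, and that $F_+(x_0)-F_-(x_0)=S(y_0)$ if $x_0\in A_-$. There are three cases.
\begin{itemize}
\item $x_0\notin A_-$. Then $u\ge0$ near $x_0$ and \eqref{expand} holds with the sign $+$.
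So \eqref{touch} holds with $(a,b,e)=(a_+,a_-,e_+)$, contradicting (A).
\item $x_0\in A_-$ and $S(y_0)=0$. Then \eqref{expand} holds with both signs. Moreover $e_+=e_-$,
because $S$ has a minimum on $E'$ at $y_0$. Again (A) is contradicted.
\item $x_0\in A_-$ and $S(y_0)>0$. Then \eqref{expand} holds with the sign $-$, so \eqref{touch} holds
with $(a,b,e)=(0,a_-,e_-)$. But $\Pi(y_0)=0$, so $a_-<\lambda_-$. This contradicts (B).
\end{itemize}
We have proved \eqref{lower}.

\smallskip\noindent\textbf{Step 4:} \emph{the upper bounds.}
In the flat case, apply the above to $-u(x',-x_n)$ and $-h_\mp(y',-y_n)$, with the phases exchanged.
This amounts to excluding a positive maximum of $v-(h_\pm+\tau\zeta)(Y)$ over $\overline{\Omega_u^+}$
and $\{u\le0\}$, and it gives \eqref{upper}.

In the semiflat case, maximize only $v-(h_++\tau\zeta)(Y)$ over $\overline{\Omega_u^+}$, with the same
constraints on $x$ and $Y(x)$. On this set $|v|\le1$, and $v=g$ where $|x_n|\ge2\sqrt\eps$.
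So Steps 1 and 2 apply with the inequalities reversed, and a positive maximum lies at some
$x_0\in\partial\Omega_u^+$. As in \eqref{slopes} and \eqref{expand}, there is a unit vector $\nu$ with
\[
u(x_0+x)\le a\big(x\cdot\nu+o(|x|)\big)^+,\qquad
a^p-\lambda_+^p=\Pi(y_0)-\alpha^p\big(p\tau\eps+O(\eps^2)\big).
\]
By \eqref{membrane} and \eqref{hest}, $\Pi(y_0)\le2\beta^p\le2\eps^p\alpha^p$. Since $p>1$,
we get $a<\lambda_+$ for small $\eps$. This contradicts (B) for $-u$.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}

Let $\rho$ be small, with $B_{4\rho}\subset\frac12E$ and $\rho^\gamma\le\frac14$. Take $\tau=\rho^{3/2}$,
and take $\eps_*\le\tau$ so small that Lemma~\ref{comp} applies. In this proof the constants
in $O(\cdot)$ are universal. Since $|U|\le|x_n|+\eps$, we have $Y(B_\rho)\subset B_{2\rho}$. Define
\[
\tilde\alpha^p=\alpha^p\big(1+p\eps\,\partial_nh_+(0)\big),\qquad
\tilde\beta^p=\beta^p\big(1+p\eps\,\partial_nh_-(0)\big),\qquad
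\tilde e=\frac{(\eps\nabla'h_+(0),1)}{|(\eps\nabla'h_+(0),1)|}.
\]
The new pair is admissible by \eqref{membrane}, and \eqref{change} follows from \eqref{hest}.
Where $\pm u\ge0$,
\[
\eps^{-1}(\tilde U-x\cdot\tilde e)=v-\nabla'h_+(0)\cdot x'-\partial_nh_\pm(0)\,U+O(\eps).
\]
Lemma~\ref{comp} at $x=0$ gives $h_+(0)=O(\tau)$. Write $S(x')$ for $S(x',0)$.
The $C^{1,1/2}$ bound on $h_\pm$ now yields, in $B_\rho$,
\begin{equation}\label{taylor}
\eps^{-1}(\tilde U-x\cdot\tilde e)=
\begin{cases}
v-h_+(Y)+O(\tau)&\text{where }u\ge0,\\
v-h_-(Y)+S(x')+O(\tau)&\text{where }u\le0.
\end{cases}
\end{equation}
Put $s=C_1\eps\tau$ with $C_1$ large and universal. Since $S\ge0$, Lemma~\ref{comp} gives
\begin{equation}\label{trap}
x\cdot\tilde e-s\le\tilde U\le(x\cdot\tilde e+s)^+\qquad\text{in }B_\rho .
\end{equation}
Fix $\rho$ with $2C_1\rho^{3/2}\le\rho^{1+\gamma}$, so that $2s\le\eps\rho^{1+\gamma}$. This proves (i).

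Now let $u$ be flat. Suppose first that $S(0)=0$ or that $B_\rho$ contains a two-phase point.
At a two-phase point $z$, Lemma~\ref{comp} gives $S(z')\le C\tau$. So in either event
$S(z')\le C\tau$ for some $|z'|<\rho$. For $|x'|<\rho$ it follows that
\[
S(x')\le S(x')+S(2z'-x')\le2S(z')+C\rho^{3/2}\le C\tau .
\]
By \eqref{upper} and \eqref{taylor}, $\tilde U\le x\cdot\tilde e+s$ in $B_\rho$. So (ii) holds with $\hat u=u$.

Otherwise $S(0)>0$ and $B_\rho$ contains no two-phase point. Then $\Pi(0)=0$, which means
$(\tilde\alpha,\tilde\beta)=(\lambda_+,\lambda_-)$. Put
\[
\hat u=u^+-\lambda_-(x\cdot\tilde e+2s)^- .
\]
By \eqref{trap}, $\hat u^+=u^+$ and $\hat u$ is $(2s/\rho)$-flat in $B_\rho$.
Near each point of $\overline{\Omega_u^+}\cap B_\rho$ it equals $u$. Near every other point it equals
$-\lambda_-(x\cdot\tilde e+2s)^-$. So $\hat u$ is a viscosity solution, and (ii) holds. \qed

\section{Regularity of the two free boundaries}

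\begin{proposition}\label{flat}
There is a universal $\eps_0\in(0,\frac1{100})$ such that the following holds. Let $u$ be a viscosity
solution that is $\eps_0$-flat in $B_1$ with respect to $(\alpha,\beta,e)$. Then
$\partial\Omega_u^\pm\cap B_{1/2}$ are $C^{1,\eta}$ graphs in the direction $e$ for every
$\eta\in(0,\frac12)$, with norms bounded in terms of $n,p,\eta$. If $0\in\partial\Omega_u^+$, then
$u^+(x)\le C\alpha|x|$ in $B_1$.
\end{proposition}

\begin{proof}
Take $e=e_n$. By symmetry it suffices to treat $\partial\Omega_u^+$, which lies in $\{|x_n|\le\eps_0\}$.
Let $z\in\partial\Omega_u^+\cap B_{3/4}$. Then $u(z+\cdot)$ is $8\eps_0$-flat in $B_{1/4}$.
Iterate Theorem~\ref{decay}(ii) with $\gamma=\frac14$ until the flatness is below $\eps_*(\eta)$,
and with $\gamma=\eta$ from then on. The positive part never changes, so
\[
(x\cdot\nu_k-\delta_kr_k)^+\le u^+(z+x)/\alpha_k\le(x\cdot\nu_k+\delta_kr_k)^+\quad\text{in }B_{r_k}.
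\]
Here $r_{k+1}/r_k\ge c(\eta)$, $\delta_{k+1}\le\delta_k/4$ and $\delta_k\le C(\eta)\eps_0r_k^\eta$.
By \eqref{change}, $\alpha_k\le2\alpha$, and $\nu_k$ converges to a unit vector $\nu(z)$ with
$|\nu_k-\nu(z)|\le C\delta_k$. Taking $z=0$ and $\eta=\frac14$ gives the bound on $u^+$.
In general we get $|\nu(z)-e_n|\le C\eps_0$ and
\begin{equation}\label{cusp}
|(x-z)\cdot\nu(z)|\le C(\eta)\eps_0|x-z|^{1+\eta}\qquad\text{for }x,z\in\partial\Omega_u^+\cap B_{3/4}.
\end{equation}
With $\eta=\frac14$ and $\eps_0$ small, this gives $|x_n-z_n|\le|x'-z'|$.
By flatness, each vertical line with $|x'|<\frac58$ meets $\partial\Omega_u^+\cap B_{3/4}$.
So over this disc $\partial\Omega_u^+$ is the graph of a Lipschitz function $f$.
By \eqref{cusp}, at each $z'$ the function $f$ differs from an affine function by at most
$C(\eta)|x'-z'|^{1+\eta}$. Hence $f$ is $C^{1,\eta}$ on $\{|x'|\le\frac12\}$.
\end{proof}

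In view of \eqref{relative}, this already proves Theorem~\ref{T1} when $\beta\ge\Lambda_0$, and it is
all that Section~\ref{lip} needs. For small $\beta$ we show that the negative slope keeps
decreasing until $u$ becomes flat.

\begin{lemma}\label{small}
There are universal $\eps_1,\theta,\rho\in(0,1)$ such that the following holds. Let $u$ be a minimizer
in $B_1$ with $0\in\GTP$ that is $\eps_1$-semiflat in $B_1$ with respect to $(\alpha,\beta,e)$.
Then either $u$ is $\eps_0$-flat in $B_{1/2}$, or $u$ is $\eps_1$-semiflat in $B_{\rho/2}$ with respect to
some $(\tilde\alpha,\tilde\beta,\tilde e)$ with $\tilde\beta\le(1-\theta/2)\beta$.
\end{lemma}

\begin{proof}
Take $e=e_n$ and $\eps_1\le\eps_0/4$. Put $L=\eps_1-x_n$ and $V=B_1\cap\{L>0\}$, so that $U^-\le L$ in $V$.
Suppose $u$ is not $\eps_0$-flat in $B_{1/2}$. By semiflatness, some $z\in B_{1/2}$ satisfies
$z_n+\eps_0/2<U(z)\le0$. In $B_{\eps_0/4}(z)$ we have $-2\le U=u/\beta\le0$, and also $\lambda_-/\beta\le1$.
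By the last statement of Proposition~\ref{basic}, $L-U^-\ge\eps_0/4$ in a ball of universal radius about $z$.

We spread this inequality with Hopf's barrier. Suppose that $B_R(y)\subset V$ and that
$L-U^-\ge\kappa>0$ in $B_d(y)$, where $d<R$. By \eqref{radial}, we can compare $U^-$ in
$B_R(y)\setminus B_d(y)$ with $L-\kappa'(|x-y|^{-K}-R^{-K})$, for a small $\kappa'=\kappa'(\kappa,d)$. This gives
\[
L-U^-\ge c(\kappa,d)\,(R-|x-y|)\qquad\text{in }B_R(y).
\]
A universal number of such steps, with $R=\eps_0/2$, gives $L-U^-\ge c$ in $B_{3/4}\cap\{x_n\le-\eps_0/2\}$.
For the remaining points $x\in V\cap B_{1/2}$ take one more step, with $y=(x',\eps_1-\frac18)$,
$R=\frac18$ and $d=\frac1{16}$. We obtain a universal $\theta\in(0,\frac12)$, independent of $\eps_1$, such that
\[
u^-\le(1-2\theta)\beta\,(x_n-\eps_1)^-\qquad\text{in }B_{1/2}.
\]

Put $\beta'=(1-\theta)\beta$. If $\beta'<\lambda_-$, then $(1-2\theta)\beta<(1-\theta)\lambda_-$.
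For small $\eps_1$, Lemma~\ref{calib}(ii) applied to $2u(x/2)$ with $b=(1-\theta)\lambda_-$ then
contradicts $0\in\partial\Omega_u^-$. So $\beta'\ge\lambda_-$, and there is an admissible pair $(\alpha',\beta')$.
Since $0\le\alpha^p-(\alpha')^p\le\beta^p\le\eps_1^p\alpha^p$, we have $1\le\alpha/\alpha'\le1+\eps_1$.
Hence $u$ is $4\eps_1$-semiflat in $B_{1/2}$ with respect to $(\alpha',\beta',e_n)$.

Apply Theorem~\ref{decay}(i) with $\gamma=\frac14$. As $4\rho^\gamma\le1$, it gives the bounds on
$\tilde U$ required in $B_{\rho/2}$. By \eqref{change}, $\tilde\beta\le(1-\theta/2)\beta$ and
$\tilde\beta/\tilde\alpha\le\beta/\alpha\le\eps_1$ if $\eps_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $e=e_n$ and $\bar\eps=\delta\Lambda_0$, with $\delta\le\eps_0$ small and universal.
If $\beta\ge\Lambda_0$ or $\beta\ge\delta\alpha/\eps_0$, then $u$ is $\eps_0$-flat in $B_1$ by \eqref{relative},
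and Proposition~\ref{flat} applies.

Otherwise divide $u$ by $\alpha$, so that $\alpha=1$, $\beta\le C\delta$, $\lambda_+\ge\frac12$ and
$|u-H_{1,e_n}|\le\delta$. If $y\in B_{1/2}$ satisfies $u(y)>0$ and $y_n<0$, then Proposition~\ref{nd} with
$r=|y_n|$ gives $|y_n|\le C\delta$. Therefore
\[
(x_n-\delta)^+\le u^+\le(x_n+C\delta)^+\qquad\text{in }B_{1/2}.
\]
The $p$-subharmonic function $u^-$ is at most $C\delta$ and vanishes for $x_n\ge\delta$.
Using \eqref{radial}, compare it with $C\delta(8^K-|x-y|^{-K})$ in the annuli $B_{1/4}(y)\setminus B_{1/8}(y)$,
where $|y'|<\frac12$ and $y_n=\delta+\frac18$. This gives $u^-\le\beta_0(x_n-\delta)^-$ in $B_{1/2}$, with
$\beta_0=C\delta\ge\beta$. The admissible pair $(\alpha_0,\beta_0)$ has $1\le\alpha_0\le1+C\delta$.
So for small $\delta$, $u$ is $\eps_1$-semiflat in $B_{1/2}$ with respect to $(\alpha_0,\beta_0,e_n)$.

Now iterate Lemma~\ref{small}. Admissible pairs have $\beta\ge\lambda_-$, so the second alternative can
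occur at most $C\log(\beta_0/\lambda_-)$ times. Thus $u$ is $\eps_0$-flat in some $B_r$, where
$r\ge c(\lambda_-/\Lambda_1)^C$ in the original normalization. Proposition~\ref{flat} applies in $B_r$.
\end{proof}

\section{Lipschitz regularity of minimizers}\label{lip}

In this section $\lambda=\max(\lambda_+,\lambda_-)$.

\begin{proposition}\label{dich}
There are universal $\delta\in(0,\frac14)$ and $C_0$ such that the following holds. Let $u$ be a minimizer
in $B_1$ with $0\in\partial\Omega_u^+$ and $|u|\le M$, where $M\ge C_0\lambda$. Then either
$|u|\le M\delta$ in $B_\delta$, or $u^+(x)\le CM|x|$ in $B_\delta$.
\end{proposition}

\begin{proof}
We may take $M=1$. Consider any sequence $u_k$ of such minimizers whose constants $\lambda$ tend to $0$.
By \eqref{holder}, their energies in $B_{1/2}$ are bounded, and a subsequence converges uniformly
there to some $u_0$. Let $w_k$ be the $p$-harmonic replacement of $u_k$ in $B_{1/2}$.
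With integrals over $B_{1/2}$,
\[
\int|\nabla u_k|^p-o(1)\le\int|\nabla w_k|^p\le\int\Big|\frac{\nabla u_k+\nabla w_k}2\Big|^p .
\]
By the uniform convexity of $L^p$, $u_k-w_k\to0$ in $W^{1,p}_0(B_{1/2})$. Since $|w_k|\le1$,
\eqref{C1} shows that $u_0$ is $p$-harmonic. Hence $\xi=\nabla u_0(0)$ satisfies $|\xi|\le C$ and
$|u_0-\xi\cdot x|\le C|x|^{1+\mu}$ in $B_{1/4}$.

We can therefore fix first $\delta$ and then $C_0$ so that every $u$ as in the statement satisfies
\[
|u-\xi\cdot x|\le\eps_0\delta/8\quad\text{in }B_\delta,\qquad\text{for some }|\xi|\le C .
\]
If $|\xi|\le\frac12$, the first alternative holds. Otherwise put $\alpha=|\xi|$ and $e=\xi/|\xi|$.
If $C_0$ is large, there is an admissible pair $(\alpha,\beta)$ with $|\alpha-\beta|\le\eps_0/8$.
By \eqref{relative}, $u$ is $\eps_0$-flat in $B_\delta$, and Proposition~\ref{flat} gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
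Minimizers are locally bounded, so it suffices to prove the estimate.
Let $M=4\|u\|_{L^\infty(B_1)}+C_0\lambda$ and $z\in\partial\Omega_u^+\cap B_{3/4}$.
Apply Proposition~\ref{dich} to $u(z+rx)/r$ for $r=\delta^k/4$, $k=0,1,\dots$, as long as the first
alternative holds. Whether or not this process stops, we obtain
\[
u^+(x)\le CM|x-z|\qquad\text{in }B_{1/4}(z).
\]
Let $x\in\Omega_u^+\cap B_{1/2}$ and $d=\min(\frac18,\operatorname{dist}(x,\partial\Omega_u^+))$.
Then $0<u\le CMd$ in $B_d(x)$, so $|\nabla u(x)|\le CM$ by \eqref{C1}.
The same argument applies to $-u$, and $\nabla u=0$ almost everywhere on $\{u=0\}$.
\end{proof}

\appendix

\section{Solution of the two-membrane problem}\label{app:lin}

We quote the following result on the Signorini problem, after the dilation that turns
$\Delta$ into $\cL$. Existence is classical, and the estimate is due to Athanasopoulos and
Caffarelli \cite{AtC}; see also \cite[Chapter 9]{PSU}.

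\begin{theorem}\label{sig}
Let $f$ be Lipschitz on $\partial E\cap\{y_n\ge0\}$ and vanish on the equator. There is
$w\in C(\overline{E^+})\cap C^1(E^+\cup E')$ with these boundary values such that $\cL w=0$ in $E^+$ and
\[
w\ge0,\qquad\partial_nw\le0,\qquad w\,\partial_nw=0\qquad\text{on }E'.
\]
For $t\in(0,1)$ it satisfies $\|w\|_{C^{1,1/2}(\overline{tE^+})}\le C(n,p,t)\|w\|_{L^\infty(E^+)}$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{linear}]
Write $y^*=(y',-y_n)$ and
\[
\theta_+=\frac{\alpha^p}{\alpha^p+\beta^p},\qquad\theta_-=1-\theta_+,\qquad
\ell=\frac{\alpha^p-\lambda_+^p}{p\eps\theta_-\alpha^p}\ge0 .
\]
Let $N$ be the solution of $\cL N=0$ in $E$ that is even in $y_n$ and equals $\theta_+g(y)+\theta_-g(y^*)$ on
$\partial E\cap\{y_n\ge0\}$. Let $w$ be given by Theorem~\ref{sig} with $f=g(y^*)-g(y)-\ell y_n$.
Put $S=w+\ell y_n$ and
\[
h_+(y)=N(y)-\theta_-S(y),\qquad h_-(y)=N(y)+\theta_+S(y^*).
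\]
These functions are $\cL$-harmonic and equal $g$ on $\partial E$. On $E'$ we have $h_--h_+=S=w$.
Since $\theta_-\alpha^p=\theta_+\beta^p$, both expressions for $\Pi$ equal $-p\eps\theta_-\alpha^p\partial_nw$.
This proves \eqref{membrane}.

On $E'$ we have $S\ge0$, and $\partial_nS=\ell\ge0$ wherever $S>0$. The maximum principle and Hopf's lemma
give $|S|\le2$, so $|h_\pm|\le3$.

It remains to bound $S$ in $C^{1,1/2}(\overline{tE^+})$ independently of $\ell$. Let $t'=(1+t)/2$ and
$A=2\operatorname{dist}(t'E,\partial E)^{-2}$. If $\ell\le AK$, use Theorem~\ref{sig}.
If $\ell>AK$, take $z\in t'E'$ and put
\[
\varphi(y)=A\big(|y-z|^2+Ky_n(1-y_n)\big).
\]
Then $\varphi\ge0$ and $\cL\varphi<0$ in $E^+$, and $\varphi\ge2$ on $\partial E\cap\{y_n\ge0\}$.
A positive maximum of $S-\varphi$ would thus lie on $E'$, at a point where $S>0$.
There $\partial_n(S-\varphi)=\ell-AK>0$, which is impossible. So $S(z)=0$.
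Thus $S$ vanishes on $t'E'$, and odd reflection gives the bound.

The second estimate in \eqref{hest} follows from the first, taken with $t'$ in place of $t$.
Indeed, apply the interior gradient estimate to $\nabla h_\pm-\nabla h_\pm(y)$ in a ball of
radius $c(t)|y_n|$ about $y$.
\end{proof}

\section{Proof of Proposition \ref{nd}}\label{app:nd}

Take $y=0$ and put $M(r)=r^{-1}\sup_{B_r}u^+$. Comparing $u$ in $B_r$ with
$\min\big(u,\,4M(r)(|x|-\frac34r)^+\big)$ gives
\[
(p-1)\lambda_+^p\,|\Omega_u^+\cap B_{3r/4}|\le(4M(r))^p|B_r| .
\]
Since $u^+$ is $p$-subharmonic, it follows that
\[
M(r/2)\le CM(r)\Big(\frac{|\Omega_u^+\cap B_{3r/4}|}{|B_r|}\Big)^{1/p}\le\frac{C_2M(r)^2}{\lambda_+}
\]
with $C_2$ universal. If $M(r)\le\lambda_+/(2C_2)$, then $M(2^{-k}r)\to0$. This contradicts $u(0)>0$. \qed

\end{document}
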